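\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}
\title{Randomized paging with dynamic memory capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peserico determined the best $(h,k)$-competitive ratio $\rho_{EL}(h,k)\approx\frac{k}{k-h+1}$ for paging with a fluctuating memory capacity, for algorithms that are deterministic or face an adaptive adversary. We show that against an oblivious adversary one can achieve $1+\ln\rho_{EL}(h,k)$. This is optimal within an \emph{additive} constant for all $h\leq k$, and for $h=k$ our algorithm attains the exact optimum $H_k$.

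We then identify the sharp value of the ratio, which was unknown even for constant capacity: as $k-h$ grows, the optimal ratio is $\frac{k}{h}\ln\frac{k}{k-h}-o(1)$. Thus doubling the memory yields $2\ln 2\approx 1.386$ rather than $2$. This holds for all $h<k$ at constant capacity, under arbitrary fluctuations when $h$ divides $k$, and for any fixed $h/k$ under fluctuations that keep the capacity large. When $k/h\geq2$ is an integer it even holds with arbitrary page weights. For weighted paging with $h=k$ we obtain $\ln k+\ln\ln k+O(1)$, which has the optimal leading constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article asks how much random choices can help a paging algorithm whose memory grows and shrinks unpredictably. We first recall what is known when capacity is constant (subsection~\ref{sub:static}) and when it is not (subsection~\ref{sub:dynamic}), and then describe our results section by section (subsection~\ref{sub:results}).

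\subsection{Randomized paging}
\label{sub:static}
A paging algorithm serves a sequence of page requests with a memory of $k$ pages, and incurs a \emph{fault} each time it has to load a page. It is \emph{$(h,k)$-competitive with ratio $\rho$} if its expected number of faults is at most $\rho$ times that of the optimal offline algorithm with $h\leq k$ pages, plus a constant. For deterministic online algorithms the best ratio is $\frac{k}{k-h+1}$~\cite{st}.

Randomized algorithms do better against an \emph{oblivious} adversary, which fixes the requests without seeing their random choices. For $h=k$ the answer is the harmonic number $H_k$. The lower bound is due to Fiat et al.~\cite{fiat}, and it is matched by Partition~\cite{ms}, Equitable~\cite{acn} and OnlineMin~\cite{onlinemin}.

For $h<k$ the known bounds are less precise. With $\nu=\frac{k}{k-h}$, Young~\cite{young} proved that the randomized marking algorithm has ratio at most $2(\ln\nu-\ln\ln\nu+\frac12)$ if $\nu>e$, and at most $2$ otherwise. For large $\nu$ he gave a lower bound of $\ln\nu-\ln\ln\nu-O(1)$. Bansal, Buchbinder and Naor~\cite{bbn} obtained a ratio $O(1+\log\frac{k}{k-h+1})$ even for \emph{weighted} paging, where each page has its own loading cost. They compute a fractional solution and round it online, losing a constant factor. Later treatments of weighted paging, including the recent~\cite{posterior,delay}, also pass through fractional solutions (see also~\cite{smile}). As far as we know, the leading constant was open both for paging with resource augmentation and for weighted paging.

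\subsection{Dynamic capacity}
\label{sub:dynamic}
Virtual machines and cores that share a cache see their memory change over time. Peserico~\cite{peserico} modelled this by interleaving the page requests with \emph{growths} and \emph{shrinks}, each changing the capacity by one page. The online capacity $m$ never exceeds $k$, and the offline algorithm has $\lfloor\frac hk m\rfloor$ pages at all times. His main theorem is that LRU, FIFO and several other classic algorithms have dynamic ratio
\[
\rho_{EL}(h,k)=\max_{k'\in\{1,\dots,k\}}\frac{k'}{k'-\lfloor\frac hk(k'-1)\rfloor},
\]
and that this is optimal for deterministic algorithms, as well as for randomized ones facing an adaptive adversary. Oblivious adversaries are not treated there. He also exhibits an algorithm that is optimal at constant capacity and not competitive at all under fluctuations, so the bounds of subsection~\ref{sub:static} cannot be assumed to carry over.

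A different problem arises when the algorithm chooses its own capacity and pays for it, as in RAM rental (see~\cite{peserico}) and elastic caching~\cite{elastic}. Here the capacity is chosen by the adversary, and is revealed online.

\subsection{Our results}
\label{sub:results}
Let $\rho_S(h,k)$ and $\rho_D(h,k)$ be the optimal randomized ratios against an oblivious adversary, with static and with dynamic capacity. Clearly $1\leq\rho_S\leq\rho_D\leq\rho_{EL}$. For $0<\alpha<1$ let
\[
\lambda(\alpha)=\frac1\alpha\ln\frac1{1-\alpha}=\int_0^1\frac{d\beta}{1-\alpha\beta},
\qquad\text{and let }\lambda(0)=1.
\]

Section~\ref{sec:formal} sets up the terminology, and shows how to recognize online which requests can be charged to the offline algorithm.

Section~\ref{sec:retry} proves that $\rho_D(h,k)\leq 1+\ln\rho_{EL}(h,k)$ for all $h\leq k$, and that $\rho_D(k,k)=H_k$.

Section~\ref{sec:inflate} achieves the ratio $\lambda(h/k)=\frac kh\ln\frac k{k-h}$, for all $h<k$ at constant capacity, and under arbitrary fluctuations if $h$ divides $k$. For other values of $h/k$ it achieves $\lambda(h/k)+\varepsilon$ provided capacity stays above a threshold that depends only on $h/k$ and $\varepsilon$.

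Section~\ref{sec:lower} proves a matching lower bound, which needs no fluctuations. It follows that $\rho_S(h,k)=\lambda(h/k)-o(1)$ uniformly as $k-h\to\infty$, and that both $\rho_S$ and $\rho_D$ equal $\ln\frac{k}{k-h+1}+O(1)$ for all $h\leq k$. This removes the factor $2$ from Young's upper bound and the term $-\ln\ln\nu$ from his lower bound.

Section~\ref{sec:weights} allows page weights as well as fluctuations. It achieves $\lambda(h/k)$ when $k/h\geq2$ is an integer, and $\ln k+\ln\ln k+1+o(1)$ when $h=k$. Section~\ref{sec:rental} gives a consequence for RAM rental, and section~\ref{sec:end} describes the cases that remain open.

\section{Gaps, room and slots}
\label{sec:formal}

Fix a sequence of $T$ \emph{steps}, each a page request, a growth or a shrink. Memory is initially empty. Let $m_t$ be the online capacity after step $t$, with $m_t\geq1$ at page requests, and let $\alpha=h/k$. We write $\OPT$ both for the optimal offline algorithm with capacities $\lfloor\alpha m_t\rfloor$ and for its cost.\footnote{If its capacity is $0$ at a page request, we let it load the page and discard it at once. This can only help it.} In proving upper bounds we assume that no two consecutive steps request the same page, since such repetitions are free for an online algorithm.

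\begin{definition}
A request for page $p$ at step $s-1$ creates a \emph{gap} $I$ with \emph{start} $s(I)=s$. If $p$ is next requested at step $b$, then $I$ \emph{covers} steps $s,\dots,b-1$ and \emph{closes} at step $b$. Otherwise it covers all remaining steps and never closes. A gap is \emph{open} at the steps it covers.
\end{definition}

The \emph{room} at step $t$ is $r_t=m_t-1$ if $t$ is a page request, and $r_t=m_t$ otherwise. The room $r^*_t$ of $\OPT$ is $\max(\lfloor\alpha m_t\rfloor-1,0)$ in the first case and $\lfloor\alpha m_t\rfloor$ in the second. In all cases
\begin{equation}
\label{eqn:room}
r^*_t\leq\alpha r_t\qquad\text{and}\qquad m_{t-1}\leq r_t+1 .
\end{equation}
A paging algorithm amounts to a rule that \emph{holds} at most $r_t$ open gaps at each step $t$, and never again holds a gap it has once failed to hold. A request is a hit exactly when it closes a gap held throughout. There are as many gaps as page requests, so \emph{the cost is the number of gaps that either never close or are dropped before closing}.

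We now run, online, a bookkeeping process with a collection of \emph{slots}, each labelled with its step of \emph{birth}. It is the best-fit rule for interval scheduling~\cite{intervals}, and at constant capacity it encodes the layers of the paging work function~\cite{kp}. Initially there are no slots. Step $t$ has three parts.
\begin{enumerate}
\item[(a)] If a gap $I$ closes and some slot has birth at most $s(I)$, then $I$ is \emph{retained}. It \emph{consumes} the youngest such slot, which disappears.
\item[(b)] Slots are deleted, youngest first, or created with birth $t$, until there are $r^*_t$ of them.
\item[(c)] The gap with start $t$, if any, becomes open.
\end{enumerate}
Ties are broken in a fixed way. Gaps that are not retained, including those that never close, are \emph{lost}. The process involves no randomness.

\begin{lemma}
\label{lem:slots}
Each step $t$ is covered by at most $r^*_t$ retained gaps, and the number of lost gaps is at most $\OPT$.
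\end{lemma}

\begin{proof}
The retained gaps covering $t$ consume distinct slots, all of which exist at the end of step $t$. This proves the first claim.

Let $O$ be the set of gaps that $\OPT$ holds until they close. For $u\geq0$ let $\delta(u)$ be the number of open gaps of $O$ with start at most $u$, minus the number of slots with birth at most $u$. Let $\Phi=\max_u\delta(u)$. Then $\Phi\geq\delta(0)=0$, and initially $\Phi=0$. After parts (b) and (c) of step $t$, each $\delta(u)$ is either unchanged or non-positive, since at most $r^*_t$ gaps of $O$ cover $t$. So together they do not increase $\Phi$.

We claim that closing a gap $I$ changes $\Phi$ by at most $\ind{I\text{ retained}}-\ind{I\in O}$. This is clear if $I\notin O$. Let $I\in O$ have start $s$, and let $f$ be the birth of the slot it consumes, or $0$ if it is lost. No slot has birth in $(f,s]$, so $\delta(u)\leq\delta(s)-1$ for $f\leq u<s$. If $I$ is retained, only these values change, each rising by $1$, so $\Phi$ does not increase. If $I$ is lost, every $\delta(u)$ with $u\geq s$ falls by $1$, and so does $\Phi$. Summing over all steps shows that at least $|O|$ gaps are retained.
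\end{proof}

We can therefore afford to pay for every lost gap, and need only bound the faults on retained gaps.

\section{Randomization reduces the ratio to its logarithm}
\label{sec:retry}

Our first algorithm, RETRY, evicts a random page, and draws again whenever the victim turns out to be retained. At constant capacity with $h=k$ it is essentially the Partition algorithm of McGeoch and Sleator~\cite{ms}. The difference is that retention is decided with the \emph{offline} capacity, and evictions with the \emph{online} one.

Call a gap \emph{live} if it is open, or has closed and was lost. RETRY keeps \emph{tokens} $1,2,\dots$ on distinct live gaps, and holds the open gaps that carry no token. If token $j$ was created at step $t_j$, its \emph{domain} $D_j$ is the set of currently live gaps with start at most $t_j$. Step $t$ is handled as follows.
\begin{enumerate}
\item If a retained gap $I$ closes, it ceases to be live, and the tokens are examined in order of creation. Token $j$ moves only if it lies on $I$ or on the new position of an earlier token. It then moves to a uniformly random gap of $D_j$ not occupied by an earlier token.
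\item After the new gap (if any) opens, if more than $r_t$ live gaps carry no token, a new token is placed on one of them, chosen uniformly at random.
\end{enumerate}

\begin{theorem}
\label{thm:retry}
For all $h\leq k$, the dynamic $(h,k)$-competitive ratio of RETRY is at most
\[
1+\max_{k'\in\{1,\dots,k\}}\bigl(H_{k'}-H_{k'-\lfloor\frac hk(k'-1)\rfloor}\bigr)\;\leq\;1+\ln\rho_{EL}(h,k).
\]
In particular $\rho_D(k,k)=H_k$.
\end{theorem}

\begin{proof}
By induction, at most $m_{t-1}\leq r_t+1$ live gaps carry no token when rule~2 is tested. So one token suffices to respect the room. The steps $t_j$ and the nested domains $D_1\subseteq D_2\subseteq\cdots$ do not depend on the random choices. Let $n_j=|D_j|-(j-1)$. When token $j$ is created, $n_j$ equals $k_j:=r_{t_j}+1\leq k$. It then falls by $1$ whenever a retained gap covering $t_j$ closes. By lemma~\ref{lem:slots} and~\eqref{eqn:room} this happens at most $\lfloor\alpha(k_j-1)\rfloor$ times. Hence $n_j\geq1$, and rule~1 is well defined.

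In rule~1, for every $j$, the old positions of the first $j$ tokens are contained in the set formed by $I$ and their new positions. So a live gap that carries a token continues to carry one, and RETRY is a legal algorithm.

We claim that, given the positions of the earlier tokens, token $j$ is uniform over the $n_j$ other gaps of $D_j$. This holds at creation. For rule~1, condition on both the old and the new positions of the earlier tokens. The old position of token $j$ is still uniform over its old set of options. By the previous paragraph this set contains the new set of options. The token stays if it lies in the new set, and otherwise is redrawn uniformly from it. So it ends up uniform over the new set, proving the claim.

Consequently, a retained gap $I$ causes a fault with probability at most $\sum_{j:I\in D_j}1/n_j$, evaluated just before it closes. Each of these $n_j$ then falls by $1$. Summed over all retained gaps, token $j$ contributes at most $H_{k_j}-H_{k_j-\lfloor\alpha(k_j-1)\rfloor}$. At the end all live gaps are lost, so there are at most $\OPT$ tokens. The lost gaps themselves cost at most $\OPT$. This gives the first bound, and $H_a-H_b\leq\ln(a/b)$ gives the second.

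For $h=k$ the first bound is $H_k$, which is optimal already at constant capacity~\cite{fiat}.
\end{proof}

\section{Extra memory can be used more efficiently still}
\label{sec:inflate}

For $k=2h$ theorem~\ref{thm:retry} gives about $1+\ln2\approx1.693$. To reach $2\ln2$ we let the online memory imitate a magnified copy of the offline one.

The algorithm INFLATE gives each slot, at birth, a positive integer \emph{size}. It gives each gap $I$ a \emph{rank} $U_I$, uniform in $[0,1]$ and independent of everything else. At the end of step $t$ let $N(u)$ be the total size of the slots with birth at most $u$. For a set $A$ of open gaps define
\[
P_A(u)=N(u)+|\{J\in A:s(J)>u\}|\qquad(u=0,\dots,t).
\]

\begin{definition}
The \emph{margin} of an open gap $I\notin A$ with respect to $A$ is
\[
\min_{u\geq s(I)}P_A(u)-\min_{u<s(I)}P_A(u).
\]
INFLATE holds $I$ if and only if $I$ has positive margin with respect to the open gaps of smaller rank.
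\end{definition}

Informally, INFLATE scans the open gaps in random order and keeps those that still fit, where a slot of size $Z$ can host $Z$ gaps that start no earlier than its birth. With unit sizes and constant capacity this is the distribution used by Equitable~\cite{acn} and OnlineMin~\cite{onlinemin}.

\begin{lemma}
\label{lem:legal}
At step $t$ INFLATE holds at most $N(t)$ gaps, and it never again holds a gap it has dropped.
\end{lemma}

\begin{proof}
Adding $I$ to $A$ raises $\min P_A$ by $1$ if the margin of $I$ is positive, and otherwise leaves it unchanged. Add the open gaps in order of rank. The minimum starts at $0$ and ends at no more than $N(t)$, which proves the first claim.

Let $A$ be the evolving set of open gaps with rank below $U_I$. Then $I$ is not held exactly when the largest minimizer $u^*$ of $P_A$ is at least $s(I)$. So it suffices to show that $u^*$ never decreases. Note that adding a non-increasing function to $P_A$ cannot decrease $u^*$. This covers the deletion of slots. Creating slots and opening a gap add a common constant to the old values and append one point on the right, so they cannot decrease $u^*$ either.

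Finally, let a gap $J$ close, consuming a slot with birth $f$ and size $Z\geq1$; if $J$ is lost take $f=Z=0$. Both before and after, $N$ is constant on $[f,s(J)]$, so $P_A$ is non-increasing there and $u^*\notin[f,s(J))$. On the remaining points $P_A$ changes by $-\ind{J\in A}$ for $u<f$ and by $-Z$ for $u\geq s(J)$. This change is non-increasing in $u$.
\end{proof}

We would like all sizes to be $k/h$, which need not be an integer. Write a real number $c>1$ as $a+\gamma$, with $a=\lfloor c\rfloor$. Say that sizes are \emph{$c$-regular} if, at the end of each step, each existing slot has size $a+\xi$ for a bit $\xi$ of mean $\gamma$, and these bits are either independent or uniformly distributed subject to a fixed sum. The next lemma is the core of the analysis. It bounds the cost regardless of whether the held gaps fit in the room.

\begin{lemma}
\label{lem:cost}
With $c$-regular sizes, the expected cost of INFLATE is at most $\lambda(1/c)\cdot\OPT$.
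\end{lemma}

\begin{proof}
Fix $\beta\in[0,1]$ and let $\chi_I=\ind{U_I<\beta}$. Let $A$ be the evolving set of open gaps with $\chi_I=1$, and let $M=\min P_A$. Then $M$ starts at $0$ and is never negative. It can increase only when a gap $I$ opens, and then by at most $\chi_I$.

Consider a retained gap $I$ about to close, and let $Z$ be the size of the slot it consumes. Let $B$ and $C$ be the minima of $P_{A\setminus\{I\}}$ over $u<s(I)$ and over $u\geq s(I)$, and let $\mu_I=C-B$. Before the closing $M=\min(B+\chi_I,C)$, and afterwards $M\leq\min(B,C-Z)$. So $M$ falls by at least
\[
\min(\chi_I,\mu_I)+(Z-\mu_I)^+=\chi_I+G_I-\chi_I\ind{\mu_I\leq0},
\]
where $x^+=\max(x,0)$ and $G_I=\min(Z,(Z-\mu_I)^+)$. The total decrease of $M$ cannot exceed its total increase, so
\[
\sum_{I\text{ retained}}\bigl(G_I-\chi_I\ind{\mu_I\leq0}\bigr)\leq\sum_{I\text{ lost}}\chi_I .
\]
Let $q_I(\beta)=\Pr[\mu_I\leq0]$. Since $\mu_I$ is independent of $U_I$, lemma~\ref{lem:slots} gives
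\begin{equation}
\label{eqn:level}
\sum_{I\text{ retained}}\bigl(\E G_I-\beta q_I(\beta)\bigr)\leq\beta\cdot\OPT .
\end{equation}

We claim that $\E G_I\geq c\,q_I(\beta)$. This is immediate if $\gamma=0$. Otherwise let $\xi$ be the bit of the slot consumed by $I$, and put
\begin{gather*}
q_0=\Pr[\mu_I\leq0\mid\xi=0],\qquad q_1=\Pr[\mu_I\leq0\mid\xi=1],\\
q'=\Pr[\mu_I\leq1\mid\xi=1].
\end{gather*}
Clearly $q'\geq q_1$. Raising by $1$ the size of a slot with birth $f$ adds $\ind{u\geq f}$ to $N(u)$, which raises any margin by $0$ or $1$. The distributions of the bits given $\xi=0$ and given $\xi=1$ can be coupled so that the latter arises from the former by raising $\xi$ and, in the case of a fixed sum, lowering one other bit. The margin then rises by at most $1$, so $q'\geq q_0$ as well. From the definition of $G_I$,
\[
\E G_I\geq(1-\gamma)aq_0+\gamma(q_1+aq').
\]
Since $q_I(\beta)=(1-\gamma)q_0+\gamma q_1$, we obtain
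\[
\E G_I-c\,q_I(\beta)\geq\gamma\bigl[(1-\gamma)(q'-q_0)+(c-1)(q'-q_1)\bigr]\geq0,
\]
as claimed.

Now~\eqref{eqn:level} yields $\sum_{I\text{ retained}}q_I(\beta)\leq\frac{\beta}{c-\beta}\OPT$. Given $U_I=\beta$, a retained gap $I$ causes a fault with probability $q_I(\beta)$. Adding the lost gaps, the expected cost is at most
\[
\OPT\cdot\int_0^1\Bigl(1+\frac{\beta}{c-\beta}\Bigr)d\beta=\lambda(1/c)\cdot\OPT.\qedhere
\]
\end{proof}

It remains to choose sizes that respect the room.

\begin{theorem}
\label{thm:inflate}
For all $h<k$,
\[
\rho_S(h,k)\leq\lambda\Bigl(\frac{h-1}{k-1}\Bigr)\leq\frac kh\ln\frac k{k-h}.
\]
If moreover $h$ divides $k$, then $\rho_D(h,k)\leq\frac kh\ln\frac k{k-h}$.
\end{theorem}

\begin{proof}
If $h$ divides $k$, give every slot size $c=k/h$. Then $N(t)=c\,r^*_t\leq r_t$ by~\eqref{eqn:room}, and lemmas~\ref{lem:legal} and~\ref{lem:cost} apply.

At constant capacity every step is a page request, with $r_t=k-1$ and $r^*_t=h-1$. If $h=1$ all gaps are lost and the ratio is $1$. Otherwise let $c=\frac{k-1}{h-1}$. Give the $h-1$ slots created at the first step sizes $\lfloor c\rfloor$ or $\lfloor c\rfloor+1$, uniformly at random subject to a total of $k-1$. Every later slot replaces one that has just been consumed, and inherits its size. These sizes are $c$-regular and $N(t)=r_t$, so the lemmas apply again. Finally, $\lambda$ is increasing and $\frac{h-1}{k-1}\leq\frac hk$.
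\end{proof}

If $k/h$ is not an integer, shrinks can leave behind too many of the larger slots. When the capacity is large this is rare, and can be repaired cheaply.

\begin{theorem}
\label{thm:large}
For every real $\alpha\in(0,1)$ and $\varepsilon>0$ there are an integer $m_0$ and an online algorithm with the following property. On every sequence whose capacity is at least $m_0$ from the first page request onwards, its expected cost is at most $(\lambda(\alpha)+\varepsilon)\OPT$.
\end{theorem}

\begin{proof}
Choose $c\in(1,1/\alpha)$ with $\lambda(1/c)\leq\lambda(\alpha)+\varepsilon/2$. Simulate INFLATE with independent $c$-regular sizes, ignoring the room, and let $K\leq\lambda(1/c)\OPT$ be its expected cost. The real algorithm drops every gap that the simulation drops. By~\eqref{eqn:room} it is then left with at most $r_t+1$ gaps. If it has exactly that many, it performs a \emph{repair}, dropping one of them uniformly at random.

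Let $R$ be the number of repairs, and $Y$ the number of real faults that are not faults of the simulation. A lost gap that closes has non-positive margin just before, since $N$ vanishes up to its start. So each of the $Y$ faults closes a retained gap dropped in a repair. By lemma~\ref{lem:slots} a repair picks a retained gap with conditional probability at most $r^*_t/(r_t+1)\leq\alpha$. Hence $\E Y\leq\alpha\,\E R$.

Let $o_t$ be the number of pages in the real memory after step $t$. Charge a repair at step $t$, with $m=m_t$, to the last step $v\leq t$ such that $o_{v-1}\leq m$. If $t$ is a page request, then it is a fault with full memory, and $v=t$. If $t$ is a shrink, then $v<t$ and $o_v,\dots,o_{t-1}>m$. In both cases $v$ is a real fault, $o_{v-1}=m$, and $t$ is the first step from $v$ onwards with capacity $m$; call that step $t(v,m)$. Thus no step is charged twice.

A repair at $t$ requires $N(t)>r_t$. So a charge to $v$ requires the event $Q_v$ that $N(t)>r_t$ at one of the steps $t=t(v,m)$ with $m\geq m_0$. Now $N(t)$ is a sum of at most $r_t$ independent variables, each confined to an interval of length $1$, and its mean is at most $c\alpha r_t$. Hoeffding's inequality gives
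\[
\Pr[Q_v]\leq\eta:=\sum_{m\geq m_0}e^{-2(1-c\alpha)^2(m-1)} .
\]
Given the ranks, $Q_v$ is an increasing event in the sizes, while a fault of the simulation at $v$ is a decreasing one. By Harris's inequality~\cite{harris}, an increasing and a decreasing event of independent bits are non-positively correlated. So in expectation at most $\eta K$ faults of the simulation are charged, and $\E R\leq\E Y+\eta K$. It follows that $\E Y\leq\frac{\alpha\eta}{1-\alpha}K$, which is at most $\frac\varepsilon2\OPT$ if $m_0$ is large enough.
\end{proof}

\section{A matching lower bound, without fluctuations}
\label{sec:lower}

The hard input consists of independent, uniformly random requests to a suitable number of pages. The optimal offline algorithm was studied on such inputs by Knuth~\cite{knuth}. We need an estimate of its cost that is uniform in $h$ and $k$, and obtain it from the following form of linear programming duality.

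\begin{lemma}
\label{lem:dual}
For any sequence of $T\geq2$ page requests and constant capacity $h$, there are steps $1=t_0<\dots<t_\ell=T$ such that
\[
\OPT=h+\sum_{i=1}^{\ell}(v_i-h),
\]
where $v_i$ is the number of distinct pages requested in $[t_{i-1},t_i]$.
\end{lemma}

\begin{proof}
The number of hits of $\OPT$ is the largest number of closed gaps that cover no step more than $h-1$ times. (An immediate repetition gives a gap covering no step.) Interval matrices are totally unimodular, so this linear program and its dual have integral optima~\cite{schrijver}. Hence the number of hits is the minimum, over $Y\subseteq\{2,\dots,T-1\}$, of $(h-1)|Y|$ plus the number of closed gaps covering no step of $Y$.

Let $Y=\{t_1,\dots,t_{\ell-1}\}$ attain the minimum. A closed gap covers no step of $Y$ exactly when its two requests lie in one segment $[t_{i-1},t_i]$, and that segment contains $t_i-t_{i-1}+1-v_i$ such gaps. So there are $T+h(\ell-1)-\sum_i v_i$ hits.
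\end{proof}

\begin{theorem}
\label{thm:lower}
If $d=k-h\geq1000$, then
\[
\rho_S(h,k)\geq\frac kh\left(\ln\frac k{k-h}-5\sqrt{\frac{\ln d}{d}}\right).
\]
\end{theorem}

\begin{proof}
Take the first $T$ terms of an infinite sequence of independent uniform requests to $n$ pages. Every online algorithm incurs at least $T(n-k)/n$ faults in expectation. We shall choose $n$ and $x>0$ so that $\E\,\OPT\leq Tx/n+O(\log T)$. Letting $T\to\infty$ then gives $\rho_S(h,k)\geq(n-k)/x$.

Let $z$ be a positive integer, $\theta=z/x$ and $\zeta=n/(n+z)$. Starting from a given request, let $\Delta(v)$ be the number of further requests until $v$ distinct pages have been seen, counting the first. This is a sum of independent geometric variables with success probabilities $i/n$, for $n-v<i<n$. With $j=n-v$ we get
\[
\E\,\zeta^{\Delta(v)}=\prod_{i=j+1}^{n-1}\frac{i}{i+z}=\binom{j+z}{z}\Big/\binom{n+z-1}{z}.
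\]
Since $\sum_{j\geq0}\binom{j+z}{z}y^j=(1-y)^{-z-1}$ and $\binom{n+z-1}{z}\geq n^z/z!$,
\begin{equation}
\label{eqn:S}
S:=\sum_{v=h+1}^{n}e^{\theta(v-h)}\,\E\,\zeta^{\Delta(v)}\leq e^{\theta(n-h)}(1-e^{-\theta})^{-z-1}\frac{z!}{n^z}.
\end{equation}

We first show that $S\leq1$ suffices. Any list $v_1,\dots,v_\ell$ of integers in $(h,n]$ defines \emph{greedy} segments of the infinite sequence. The first starts at step $1$, each later one starts at the step where its predecessor ends, and the $i$th ends as soon as it contains $v_i$ distinct pages. Their durations $\Delta_i$ are independent and distributed as $\Delta(v_i)$, by the strong Markov property and symmetry. Take the list of lemma~\ref{lem:dual} and delete the entries not exceeding $h$. By induction each greedy segment of this list ends no later than the corresponding original segment, so $\sum_i\Delta_i\leq T$. Therefore
\[
e^{\theta(\OPT-h)}\zeta^T\leq\sum_{\ell=0}^{T}\ \sum_{v_1,\dots,v_\ell}\ \prod_{i=1}^{\ell}e^{\theta(v_i-h)}\zeta^{\Delta_i}.
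\]
If $S\leq1$, the right side has expectation $\sum_{\ell=0}^T S^\ell\leq T+1$. Jensen's inequality then gives the desired bound:
\[
\E\,\OPT\leq h+\frac{T\ln(1+z/n)+\ln(T+1)}{\theta}\leq\frac{Tx}{n}+O(\log T).
\]

Using $1-e^{-\theta}\geq\theta e^{-\theta/2}$ and $z!\leq e\sqrt z\,(z/e)^z$ in~\eqref{eqn:S}, we find
\begin{equation}
\label{eqn:logS}
\frac{\ln S}{z}\leq\Bigl(\frac{n-h}{x}-1-\ln\frac nx\Bigr)+\Bigl(\frac{z+1}{2x}+\frac{1+\ln x}{z}\Bigr).
\end{equation}
Let $\nu=k/d$, $D=\nu-1-\ln\nu$ and $\eta=4\sqrt{\ln d/d}<\frac12$. If $\eta>\alpha$, then $\lambda(\alpha)<2$ and the bound in the theorem is below $1$, so there is nothing to prove. Otherwise $D$ and $\eta$ are both at most $h/d$, so $x_0:=h/(D+\eta)\geq d/2$. Choose
\[
n=\lfloor\nu x_0\rfloor,\qquad x=n/\nu,\qquad z=\lceil\sqrt{x\ln x}\,\rceil .
\]
Then $x_0-d/k<x\leq x_0$ and $x\geq d/3>300$. The first bracket in~\eqref{eqn:logS} equals $D-h/x\leq-\eta$. The second is at most $2\sqrt{\ln x/x}\leq2\sqrt{3\ln d/d}\leq\eta$. So $S\leq1$.

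Finally, $k/x-k/x_0\leq d/(xx_0)\leq6/d$, and $\nu-D/\alpha=\lambda(\alpha)$. Hence
\[
\frac{n-k}{x}=\nu-\frac kx\geq\lambda(\alpha)-\frac\eta\alpha-\frac6d\geq\lambda(\alpha)-\frac5\alpha\sqrt{\frac{\ln d}{d}}.\qedhere
\]
\end{proof}

Combining the upper and lower bounds we obtain:

\begin{corollary}
\label{cor:tight}
\leavevmode
\begin{enumerate}
\item If $d=k-h\geq1000$, then
\[
0\leq\frac kh\ln\frac k{k-h}-\rho_S(h,k)\leq5\Bigl(\frac{\ln d}{d}\Bigr)^{1/4}.
\]
The same holds for $\rho_D(h,k)$ if $h$ divides $k$.
\item For all $h\leq k$, both $\rho_S(h,k)$ and $\rho_D(h,k)$ are within an absolute additive constant of $\ln\frac k{k-h+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The left inequality in (1) is theorem~\ref{thm:inflate}. For the right one let $\delta=(\ln d/d)^{1/4}<\frac12$. If $\alpha\geq\delta$, apply theorem~\ref{thm:lower}. Otherwise $\lambda(\alpha)-1\leq\frac{\alpha}{1-\alpha}\leq2\delta$, and $\rho_S\geq1$.

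The upper bound in (2) follows from theorem~\ref{thm:retry} and the inequality $\rho_{EL}(h,k)<(1+\frac1k)\frac{k}{k-h+1}$ of~\cite{peserico}. The lower bound follows from (1) if $d\geq1000$, and is trivial if $k\leq1000$. In the remaining case apply (1) to $\rho_S(k-1000,k)$, which is at most $\rho_S(h,k)$.
\end{proof}

\section{Page weights leave the leading constant unchanged}
\label{sec:weights}

Suppose now that each page has a positive weight, paid at every fault on it. Write $w_I$ for the weight of the page of gap $I$, and $W=\sum_I w_I$. The cost of an algorithm is the total weight of the gaps that never close or are dropped. Our lower bounds still apply. For upper bounds we assume that $c=k/h$ is an integer, and we inflate the closed gaps rather than the slots.

Fix $\kappa>1$ and let $L=\ln\frac{\kappa}{\kappa-1}$. Each gap $I$ draws an independent \emph{bid} $X_I\in[0,L]$ with distribution function $F(x)=(\kappa-1)(e^x-1)$. Integrating $1-F$ shows that
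\begin{equation}
\label{eqn:bid}
F(\tau)=\kappa\tau-\E\min(X_I,\tau)\qquad(0\leq\tau\leq L).
\end{equation}
At step $t$ the algorithm BID solves a packing problem over the past. Its \emph{items} are the open gaps $I$, cut off at $t$, with value $w_IX_I$, together with $c$ copies of each closed gap $I$, with value $w_IL$ each. A \emph{packing} is a set of items covering each step $u\leq t$ at most $r_u$ times. BID holds the open gaps that belong to a packing of maximum value. Almost surely, packings with different sets of open gaps have different values, and we assume this throughout.

Optimizing randomly perturbed past data is the ``perturbed leader'' idea~\cite{kv}. The exponential form of $F$ is familiar from ski rental~\cite{kmmo} and from the fractional algorithm of~\cite{bbn}. BID, however, is integral from the start, and loses nothing to rounding.

The packing problem of step $t$ arises from that of step $t-1$ by up to three \emph{operations}. A \emph{closing} raises the value of an open gap $I$ to $w_IL$ and adds $c-1$ copies of it. An \emph{opening} adds the new gap as an item that covers nothing yet. An \emph{extension} makes all open gaps cover $t$, which limits their number in a packing to $r_t$.

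\begin{lemma}
\label{lem:bidlegal}
No operation brings into the optimal packing an open gap that was outside it. Hence BID is a legal algorithm.
\end{lemma}

\begin{proof}
We use a standard exchange property of flows. Let $A$ and $B$ be packings of steps $1,\dots,t-1$, and let $J\in B\setminus A$ cover $t-1$. View an item covering steps $s,\dots,s'$ as an arc from $s$ to $s'+1$. Pad each packing with arcs $u\to u+1$ until exactly $r_u$ arcs pass between $u$ and $u+1$, for each $u$. After cancelling common arcs and reversing those of $A$, we have an Eulerian digraph, so $J$ lies on a simple directed cycle. Let $C$ be the set of items on it. Exchanging along the cycle shows that $A'=A\triangle C$ and $B'=B\triangle C$ are packings. The cycle visits node $t$ once. So, among the items covering $t-1$, $C$ contains only $J$ from $B$, and at most one from $A$.

The lemma is clear for an opening. Let $A$ and $B$ be optimal before and after a closing or an extension, and suppose that $J\in B\setminus A$ is an open gap. Form $A'$ and $B'$ as above, leaving the new gap, if any, where it is.

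For a closing, $A'$ contains none of the added copies, since they cover $t-1$. The item whose value was raised can only pass from $A$ to $B'$. For an extension, values are unchanged, and $B'$ has no more open gaps than $B$. In both cases $A'$ is feasible for the old problem and $B'$ for the new one, and the old value of $A'$ plus the new value of $B'$ is at least the corresponding sum for $A$ and $B$. So $A'$ is optimal for the old problem. As $J\in A'\setminus A$, this contradicts our assumption on ties.
\end{proof}

\begin{theorem}
\label{thm:weights}
With arbitrary weights and arbitrary capacity fluctuations, the $(h,k)$-competitive ratio of BID is at most:
\begin{enumerate}
\item $\frac kh\ln\frac k{k-h}$, if $k/h\geq2$ is an integer and $\kappa=k/h$;
\item $\bigl(1+\frac{k+1}{k\ln k}\bigr)\ln(1+k\ln k)=\ln k+\ln\ln k+1+o(1)$, if $h=k\geq2$ and $\kappa=1+\frac1{k\ln k}$.
\end{enumerate}
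\end{theorem}

\begin{proof}
Append shrinks until the capacity is $0$, which changes no cost. Let $V$ be the current optimal value of the packing problem. By~\eqref{eqn:room}, all $c$ copies of all gaps that $\OPT$ holds until they close form a packing. So at the end
\begin{equation}
\label{eqn:final}
V\geq cL\,(W-\OPT).
\end{equation}

Just before a gap $I$ closes, let $V_i$ be the largest value of other items that can be packed together with $i$ copies of $I$ ($-\infty$ if the copies alone do not fit). By total unimodularity $V_i$ is the value of a linear program whose right-hand side is affine in $i$, so it is concave in $i$. Define the \emph{price}
\[
\tau_I=\min\bigl(L,(V_0-V_1)/w_I\bigr),
\]
and set $\tau_I=L$ if $I$ never closes. The price does not depend on $X_I$, and almost surely BID pays for $I$ exactly when $X_I<\tau_I$. By~\eqref{eqn:bid} its expected cost is
\begin{equation}
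\label{eqn:bidcost}
\E\sum_I w_I\bigl(\kappa\tau_I-\min(X_I,\tau_I)\bigr).
\end{equation}

Opening $I$ raises $V$ by $w_IX_I$. Closing $I$ takes $V$ from $V_0+w_I(X_I-\tau_I)^+$ to at most $V_0+cw_I(L-\tau_I)$, by concavity; for $c=1$ this is an equality. Extensions do not raise $V$. So at the end
\[
V\leq\sum_I w_I\bigl(\min(X_I,\tau_I)+c(L-\tau_I)\bigr).
\]
Comparing with~\eqref{eqn:final} gives $\sum_I w_I(c\tau_I-\min(X_I,\tau_I))\leq cL\cdot\OPT$. For $\kappa=c$, this and~\eqref{eqn:bidcost} prove (1).

Now let $c=1$, and let $\Lambda$ be the total value of all items minus $V$. Openings leave $\Lambda$ unchanged, extensions cannot lower it, and closing $I$ raises it by $w_I(\tau_I-X_I)^+$. By~\eqref{eqn:final}, at the end $\Lambda\leq L\cdot\OPT-\sum w_I(L-X_I)$, with the sum taken over the gaps that never close. Therefore
\begin{equation}
\label{eqn:first}
\sum_I w_I(\tau_I-X_I)^+\leq L\cdot\OPT .
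\end{equation}

While $I$ is open, let $V^{I}$ and $\Lambda^{I}$ be the corresponding quantities for the packing problem without $I$, and put
\[
g_I=\Lambda-\Lambda^{I}=w_IX_I-(V-V^{I})\leq w_IX_I .
\]
When $I$ opens, $g_I=0$. Just before it closes, or at the end if it never closes, $g_I=w_I\min(X_I,\tau_I)$. Like $\Lambda$, the quantity $\Lambda^{I}$ never decreases, so each operation raises $g_I$ by no more than it raises $\Lambda$. Moreover $g_I$ can rise only if $I$ is in the optimal packing before the operation, since otherwise $g_I=w_IX_I$ already. By lemma~\ref{lem:bidlegal}, during step $t$ at most $m_{t-1}\leq k$ open gaps are in that packing. Summing over all operations,
\begin{equation}
\label{eqn:second}
\sum_I w_I\min(X_I,\tau_I)\leq kL\cdot\OPT .
\end{equation}
Finally, $\kappa\tau-\min(X,\tau)=\kappa(\tau-X)^++(\kappa-1)\min(X,\tau)$. So~\eqref{eqn:bidcost}, \eqref{eqn:first} and~\eqref{eqn:second} bound the ratio by $(\kappa+(\kappa-1)k)L$, which proves (2).
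\end{proof}

\section{A consequence for RAM rental}
\label{sec:rental}

In RAM rental an algorithm chooses its capacity at each request. It pays a fixed price per fault, and a fixed price per page of capacity per request. Peserico~\cite{peserico} observed that replacement can be separated from the choice of capacities at the cost of a factor $2$. For large memories, randomization lowers this factor to about $\frac{e}{e-1}\approx1.582$.

\begin{corollary}
For every $\varepsilon>0$ there is an $m_0$ with the following property. Let an algorithm with an arbitrary, even offline, replacement policy use capacities $m(i)\geq m_0$ that do not depend on our random choices. Then an online replacement policy using capacities $\lceil\frac e{e-1}m(i)\rceil$ has expected rental cost at most $\frac e{e-1}+\varepsilon$ times as large.
\end{corollary}

\begin{proof}
Apply theorem~\ref{thm:large} with $\alpha=1-1/e$, changing the capacity monotonically between requests. The number of faults grows by a factor of at most $\lambda(\alpha)+\varepsilon=\frac e{e-1}+\varepsilon$. The capacities grow by a factor of at most $\frac e{e-1}+\frac1{m_0}$, and we may take $m_0\geq1/\varepsilon$.
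\end{proof}

\section{Conclusions}
\label{sec:end}

With $c$ times the memory of the offline algorithm, and large memories, the best deterministic ratio is about $\frac c{c-1}$ and the best randomized ratio is about $c\ln\frac c{c-1}$. Our lower bound uses a constant capacity, while our dynamic algorithms know nothing about future growths and shrinks. So the finding of~\cite{peserico} that future capacity is hardly worth predicting remains true at the much smaller ratios that randomization allows.

We have not settled every case. If $k/h$ is not an integer and the capacity may become very small, our bounds on $\rho_D$ leave an additive gap, which is at most $1+o(1)$ as $k-h\to\infty$. We do not know whether $\rho_D(h,k)\leq\lambda(h/k)$ always holds. For a fixed difference $k-h\geq1$ we determine the ratio only up to an additive constant. With weights, non-integer values of $k/h$ remain open, as does the need for the term $\ln\ln k$ when $h=k$. Finally, unlike LRU, our algorithms must be told the ratio $h/k$, and we have made no attempt to minimize their bookkeeping. It would be interesting to achieve the same guarantees with a simple rule that has no parameters.

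\begin{thebibliography}{99}

\bibitem{acn}
D.~Achlioptas, M.~Chrobak, and J.~Noga.
\newblock Competitive analysis of randomized paging algorithms.
\newblock {\em Theoretical Computer Science}, 234:203--218, 2000.

\bibitem{bbn}
N.~Bansal, N.~Buchbinder, and J.~Naor.
\newblock A primal-dual randomized algorithm for weighted paging.
\newblock {\em Journal of the ACM}, 59(4), 2012.

\bibitem{delay}
J.~Born, Y.~Disser, and L.~Thelen.
\newblock Tight weighted paging with delay via mirror descent.
\newblock arXiv:2610.24655, 2026.

\bibitem{onlinemin}
G.~S. Brodal, G.~Moruz, and A.~Negoescu.
\newblock OnlineMin: a fast strongly competitive randomized paging algorithm.
\newblock {\em Theory of Computing Systems}, 56:22--40, 2015.

\bibitem{smile}
N.~Buchbinder, A.~Gupta, M.~Molinaro, and J.~Naor.
\newblock $k$-servers with a smile: online algorithms via projections.
\newblock In {\em Proc. ACM/SIAM SODA}, 2019.

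\bibitem{intervals}
M.~C. Carlisle and E.~L. Lloyd.
\newblock On the $k$-coloring of intervals.
\newblock {\em Discrete Applied Mathematics}, 59:225--235, 1995.

\bibitem{fiat}
A.~Fiat, R.~Karp, M.~Luby, L.~McGeoch, D.~Sleator, and N.~Young.
\newblock Competitive paging algorithms.
\newblock {\em Journal of Algorithms}, 12(4):685--699, 1991.

\bibitem{elastic}
A.~Gupta, R.~Krishnaswamy, A.~Kumar, and D.~Panigrahi.
\newblock Elastic caching.
\newblock In {\em Proc. ACM/SIAM SODA}, 2019.

\bibitem{harris}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation process.
\newblock {\em Proc. Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{kv}
A.~Kalai and S.~Vempala.
\newblock Efficient algorithms for online decision problems.
\newblock {\em J. Comput. Syst. Sci.}, 71(3):291--307, 2005.

\bibitem{kmmo}
A.~R. Karlin, M.~S. Manasse, L.~A. McGeoch, and S.~Owicki.
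\newblock Competitive randomized algorithms for nonuniform problems.
\newblock {\em Algorithmica}, 11:542--571, 1994.

\bibitem{posterior}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
\newblock Online algorithms via minimax and posterior matching.
\newblock arXiv:2608.01616, 2026.

\bibitem{knuth}
D.~E. Knuth.
\newblock An analysis of optimum caching.
\newblock {\em Journal of Algorithms}, 6(2):181--199, 1985.

\bibitem{kp}
E.~Koutsoupias and C.~H. Papadimitriou.
\newblock Beyond competitive analysis.
\newblock {\em SIAM Journal on Computing}, 30(1):300--317, 2000.

\bibitem{ms}
L.~A. McGeoch and D.~D. Sleator.
\newblock A strongly competitive randomized paging algorithm.
\newblock {\em Algorithmica}, 6:816--825, 1991.

\bibitem{peserico}
E.~Peserico.
\newblock Paging with dynamic memory capacity.
\newblock arXiv:1304.6007, 2013. Also in {\em Proc. STACS}, pages 56:1--56:18, 2019.

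\bibitem{schrijver}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}, chapter 19.
\newblock Wiley, 1986.

\bibitem{st}
D.~Sleator and R.~Tarjan.
\newblock Amortized efficiency of list update and paging rules.
\newblock {\em Communications of the ACM}, 28(2):202--208, 1985.

\bibitem{young}
N.~E. Young.
\newblock On-line caching as cache size varies.
\newblock In {\em Proc. ACM/SIAM SODA}, 1991.

\end{thebibliography}
\end{document}
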